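\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\K{\mathbb{K}}
\def\M{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\allowdisplaybreaks

\begin{document}

\title[A criterion and a rate for uniform convergence]{A Criterion and a Rate for Uniform Convergence of Metrics on Alexandrov Surfaces with Bounded Integral Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C45; Secondary 31A15, 53E20.}

\begin{abstract}
Consider conformal metrics of diameter one on a closed surface whose curvature measures converge weakly. Chen and Li proved that the distance functions converge uniformly if the positive curvature accumulates to less than $2\pi$ at every point. We replace this hypothesis by an integral condition on the signed curvature of balls which is both necessary and sufficient. It allows cusps and arbitrarily large concentration of positive curvature. We also bound the difference of two distance functions in terms of the Kantorovich--Rubinstein distance of their curvature measures, with the optimal H\"older exponent, and we give a version that needs no bound on the total curvature. As applications, the heat regularizations of any metric with finite distances converge to it uniformly, while the Ricci flow from a cusp need not. The latter answers a question of Flaim and Royo Abrego.
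\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Reshetnyak \cite{Re} and Huber \cite{Hu}, a surface of bounded integral curvature is described by a conformal metric $e^{2u}g_0$ in which $u$ is the potential of a signed measure; see \cite{Fi,Tr} for surveys. The theory rests on Reshetnyak's convergence theorem in a plane domain. Troyanov \cite[Problem 9.1]{Tr} asked for a version on closed surfaces, and Chen and Li supplied one.

To state it, let $(\Sigma,g_0)$ be a closed connected smooth Riemannian surface, orientable or not, scaled to have diameter $1$. We write $d_0$, $B_r(x)$, $dV_0$ and $K_0$ for its distance, open balls, area measure and Gauss curvature. Let $\M=\M(\Sigma,g_0)$ consist of the metrics $g=e^{2u}g_0$, $u\in L^1(\Sigma)$, for which
$$
\K_g=(K_0-\Delta_{g_0}u)\,dV_0
$$
is a signed Radon measure. Let $\M_\Lambda$ be the subset where $|\K_g|(\Sigma)\le\Lambda$, and let $\bar u$ be the mean of $u$. The distance $d_g(x,y)$ is the infimum of $\ell_g(\gamma)=\int_\gamma e^u\,ds_{g_0}$ over piecewise smooth curves from $x$ to $y$.

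\begin{thm}[Chen--Li {\cite[Theorem 1.2]{CL}}]\label{CLthm}
Let $g_k=e^{2u_k}g_0\in\M$ have diameter $1$. Suppose $\K_{g_k}=\mu^1_k-\mu^2_k$ with $0\le\mu^i_k\rightharpoonup\mu^i$, and suppose $\mu^1(\{x\})<2\pi$ for all $x$. Then there is $g=e^{2u}g_0$ with $\K_g=\mu^1-\mu^2$ such that $u_k\rightharpoonup u$ in $W^{1,q}$ for $1\le q<2$ and $d_{g_k}\to d_g$ uniformly.
\end{thm}

An example in \cite{CL} shows that the condition on $\mu^1$ cannot simply be deleted. It is, however, far from necessary. It excludes every limit with a cusp, that is, a point with $\K_g(\{x\})=2\pi$, and it ignores cancellation between positive and negative curvature. Moreover, the proof is a blow-up argument and gives no rate. In this paper we find the exact condition, and a rate.

For $g\in\M$, $x\in\Sigma$ and $0<s\le1$, put
$$
W_g(x,s)=\exp\Big(\frac1{2\pi}\int_s^1\K_g(B_t(x))\,\frac{dt}t\Big),
$$
and put $W_g(x,s)=1$ for $s>1$. Define
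\begin{gather*}
\Phi_g(x,r)=\int_0^rW_g(x,s)\,ds,\qquad \omega_g(r)=\sup_x\Phi_g(x,r),\\
\Omega_g(\delta)=\sup_x\int_0^1\min\Big\{1,\frac\delta s\Big\}W_g(x,s)\,ds .
\end{gather*}
These quantities depend only on the curvature measure. For a signed measure $\sigma$ of total mass zero and $0<\alpha\le1$, let
$$
\|\sigma\|_{-\alpha}=\sup\Big\{\int\varphi\,d\sigma:\ |\varphi(x)-\varphi(y)|\le d_0(x,y)^\alpha\text{ for all }x,y\Big\}.
$$
Thus $\|\cdot\|_{-1}$ is the Kantorovich--Rubinstein norm. Our main result is the following.

\begin{thm}\label{main}
Let $g_k=e^{2u_k}g_0\in\M$ have diameter $1$, and suppose $\K_{g_k}\rightharpoonup\mu$. The following are equivalent:
\begin{enumerate}
\item $\displaystyle\lim_{r\to0}\limsup_{k\to\infty}\,\omega_{g_k}(r)=0$;
\item $d_{g_k}$ converges uniformly on $\Sigma\times\Sigma$;
\item there is $g=e^{2u}g_0\in\M$ with $\K_g=\mu$ such that $u_k\to u$ strongly in $W^{1,q}$ for $1\le q<2$ and $d_{g_k}\to d_g$ uniformly.
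\end{enumerate}
When they hold, $\delta_k=\|\K_{g_k}-\mu\|_{-1}$ satisfies
\begin{equation}\label{rate}
\|d_{g_k}-d_g\|_\infty\le C\big(\Omega_{g_k}(\delta_k)+\Omega_g(\delta_k)\big)\longrightarrow0,
\end{equation}
where $C$ depends only on $g_0$ and $\sup_k|\K_{g_k}|(\Sigma)$.
\end{thm}

The supremum is finite by the uniform boundedness principle. When the limit in (2) is known to separate points, the passage from (2) to (3) is essentially \cite[Theorem 4.13]{CL}. What is new is the criterion (1) and the estimate \eqref{rate}. They contain Theorem \ref{CLthm} in the following form.

\begin{cor}\label{holder}
Let $g_k\in\M$ have diameter $1$ and $\K_{g_k}\rightharpoonup\mu$. Suppose there are $\beta\in(0,1)$ and $t_0>0$ such that $\K_{g_k}(B_t(x))\le2\pi\beta$ for all $x$, all $t\le t_0$ and all large $k$. Then (3) holds, and for large $k$
$$
\|d_{g_k}-d_g\|_\infty\le C\,\|\K_{g_k}-\K_g\|_{-1}^{\,1-\beta}.
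$$
Under the hypotheses of Theorem \ref{CLthm}, this applies to every $\beta\in(0,1)$ with $2\pi\beta>\max_x\mu^1(\{x\})$.
\end{cor}

The exponent $1-\beta$ is optimal; see the Appendix. Theorem \ref{main} comes from an inequality between two metrics, which has no smallness or no-cusp hypothesis.

\begin{thm}\label{stab}
Let $g=e^{2u}g_0$ and $g'=e^{2v}g_0$ lie in $\M_\Lambda$, and let $\delta=\|\K_g-\K_{g'}\|_{-1}$. There is $C=C(g_0,\Lambda)$ such that:
\begin{enumerate}
\item if $\bar u=\bar v=0$, then $d_g\le d_{g'}+C\,\Omega_g(\delta)$;
\item if $g$ and $g'$ have diameter $1$, then $\|d_g-d_{g'}\|_\infty\le C\big(\Omega_g(\delta)+\Omega_{g'}(\delta)\big)$.
\end{enumerate}
\end{thm}

At every $g$, the first estimate is sharp up to a factor $\log(1/\delta)$ at most, and at a flat metric it is sharp up to a constant (Proposition \ref{sharp}). In a stronger norm, the bound on the total curvature can be dropped.

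\begin{thm}\label{nomass}
Let $0<\alpha<1$, and let $g=e^{2u}g_0$, $g'=e^{2v}g_0\in\M$ satisfy $\bar u=\bar v$ and $d_g\le A\,d_0^\alpha$. Then
$$
d_g\le d_{g'}+C(g_0,\alpha)\,A\,\|\K_g-\K_{g'}\|_{-\alpha}.
$$
In particular, on the set of metrics with $\bar u=0$ and $d_g\le A\,d_0^\alpha$, the map $\K_g\mapsto d_g$ is Lipschitz from $\|\cdot\|_{-\alpha}$ to $\|\cdot\|_\infty$.
\end{thm}

The proofs use no blow-up analysis. They have three steps.

1) For $r=d_0(x,y)$ small, $d_g(x,y)$ is comparable to $e^{\bar u}(\Phi_g(x,r)+\Phi_g(y,r))$, with constants that depend only on $g_0$ and the total curvature (Theorem \ref{twosided}).

2) On any curve from $x$ to $y$, we mark the first point at each $d_g$-distance from $x$. This produces a measure $m$ with $m(A)\le\sup_{A\times A}d_g$ for every Borel set $A$, however long or irregular the curve is. The $g'$-length of the curve is at least $d_g(x,y)-\int(u-v)\,dm$ (Proposition \ref{compare}).

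3) By the symmetry of Green's function, the last integral is the pairing of $\K_g-\K_{g'}$ with the potential of $m$. Step 1) controls the regularity of this potential, once boundedly many small balls are discarded.

Several ingredients have antecedents. For small total curvature, Chen and Li compare distances with averages of $u$ \cite[Theorem 3.5]{CL}, and their lower bound projects a curve onto a line \cite[Lemma 3.4]{CL}. We project by a distance function instead. Averaging over families of curves is standard for strong $A_\infty$ weights \cite{DS,ACT}. Integrals over scales of a similar kind decide completeness in Labutin's Wiener test \cite{La}. The H\"older continuity of potentials of measures with power growth is classical \cite{Ca}.

Flaim and Royo Abrego \cite[Theorem 1.1]{FR} recently used Theorem \ref{CLthm} to show that a surface without cusps is the initial datum of a Ricci flow, in the sense that curvature measures converge weakly and distances converge uniformly. They ask whether this extends to surfaces with cusps. We show that it does not in general, although the linear heat flow always works.

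\begin{thm}\label{flows}
\begin{enumerate}
\item Let $g=e^{2u}g_0\in\M_\Lambda$ have $\bar u=0$ and finite distances, cusps being allowed. Let $u_t=e^{t\Delta_{g_0}}u$ and $g_t=e^{2u_t}g_0$ for $0<t\le1$. Then
$$
\|d_{g_t}-d_g\|_\infty\le C(g_0,\Lambda)\,\Omega_g(\sqrt t)\longrightarrow0\quad\text{as }t\to0 .
$$
\item On a flat torus there is $g\in\M$, with finite distances and one cusp, for which no smooth Ricci flow $g(t)$, $0<t<T$, satisfies both $\K_{g(t)}\rightharpoonup\K_g$ and $\|d_{g(t)}-d_g\|_\infty\to0$ as $t\to0$.
\end{enumerate}
\end{thm}

Part (1) gives explicit approximants and a rate for the smooth approximation theorem \cite[Theorem 1.3]{CL}. The same regularization is used in \cite[Proposition 3.1]{FR} in the absence of cusps.

The criterion also holds when the conformal class varies.

\begin{thm}\label{varying}
Let $h_k$ be smooth metrics converging to $g_0$ in $C^2$. Let $g_k=e^{2u_k}h_k\in\M(\Sigma,h_k)$ have diameter $1$ and $\K_{g_k}\rightharpoonup\mu$, and define $\omega_{g_k}$ using the balls of $g_0$. Then (1), (2) and (3) of Theorem \ref{main} are equivalent, with $u_k\to u$ understood in $L^1$.
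\end{thm}

Compare \cite[Theorem 1.4]{CL} and Debin's compactness theorem \cite{De}; the curvature hypotheses of both keep the positive curvature below $2\pi$. Gromov--Hausdorff limits without any such restriction were described by Shioya \cite{Sh}, and they need not be surfaces.

Two questions are left open here. We do not know whether the bound $\Omega_g(\delta)$ is attained, up to a constant, at every $g$. Nor do we determine which cusps are attained by a Ricci flow.

\section{Preliminaries on the potential of a curvature measure}

Unless stated otherwise, $C$ and $c$ are positive constants depending only on $g_0$ and $\Lambda$.

\subsection{Green's function}
For a smooth metric $h$, let $G^h$ be the symmetric Green's function, with $-\Delta_hG^h(x,\cdot)=\delta_x-1/\Area(\Sigma,h)$ and mean zero. Write $G=G^{g_0}$. The next lemma is standard (cf.\ \cite[Chapter 4]{Au}).

\begin{lem}\label{green}
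The function $G^h+\frac1{2\pi}\log d_h$ is Lipschitz on $\Sigma\times\Sigma$. If $h_k\to g_0$ in $C^2$, then $G^{h_k}-G\to0$ uniformly off the diagonal.
\end{lem}

\begin{proof}
In a small $C^2$-neighbourhood of a given metric, the curvature is bounded and the injectivity radius is at least some $i_0>0$. Fix a cut-off function $\chi$ that equals $1$ near $0$ and vanishes beyond $i_0/2$, and set $\Gamma^h=-\frac1{2\pi}\chi(d_h)\log d_h$. Laplacian comparison gives $|\Delta_hd_h-1/d_h|\le Cd_h$ for $0<d_h\le i_0/2$. Hence $(G^h-\Gamma^h)(x,\cdot)$ has uniformly bounded Laplacian and mean, and the $W^{2,p}$ estimate bounds it in $C^1$. By symmetry, $G^h-\Gamma^h$ is uniformly bounded and uniformly Lipschitz on $\Sigma\times\Sigma$. This proves the first claim.

If $h_k\to g_0$, then $d_{h_k}/d_0\to1$ uniformly, so $\Gamma^{h_k}-\Gamma^{g_0}\to0$ uniformly. Every subsequence of $G^{h_k}-\Gamma^{h_k}$ has a uniformly convergent subsequence. Its limit plus $\Gamma^{g_0}$ satisfies the relations defining $G$, and therefore equals $G$.
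\end{proof}

Write $G=-\frac1{2\pi}\log d_0+R$. For $0<\delta\le1$ we split
\begin{equation}\label{split}
G=G_\delta+\frac1{2\pi}\log^+\frac\delta{d_0},\qquad G_\delta=\frac1{2\pi}\log\frac1{\max\{d_0,\delta\}}+R .
\end{equation}
For a finite measure $m\ge0$, put
$$
I_\delta(m)=\sup_\zeta\int\frac{dm(z)}{\max\{d_0(z,\zeta),\delta\}} .
$$

\begin{lem}\label{potential}
The function $\zeta\mapsto\int G_\delta(z,\zeta)\,dm(z)$ has Lipschitz constant at most $C(g_0)I_\delta(m)$. Moreover,
\begin{equation}\label{layer}
\int\log^+\frac\delta{d_0(z,\zeta)}\,dm(z)=\int_0^\delta m(B_s(\zeta))\,\frac{ds}s .
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta(t)$ be a minimizing geodesic of unit speed. Since $d_0\le1$ and $R$ is Lipschitz, the derivative of $G_\delta(z,\zeta(t))$ is at most $C/\max\{d_0(z,\zeta(t)),\delta\}$ in absolute value for almost every $t$. Integrate in $t$ and in $z$. The identity \eqref{layer} is Tonelli's theorem.
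\end{proof}

\subsection{Length of curves}
For $g=e^{2u}g_0\in\M$ we always use the representative
\begin{equation}\label{rep}
u(z)=\bar u+\int G(z,\zeta)\,d\K_g(\zeta)-\int G(z,\zeta)K_0(\zeta)\,dV_0(\zeta),
\end{equation}
defined wherever the first integral converges absolutely. Conversely, \eqref{rep} produces a metric in $\M$ from any value $\bar u$ and any signed measure of total mass $\int K_0\,dV_0$.

Curves are piecewise smooth and parametrized by $g_0$-arclength. Such a curve $\gamma$ is a finite union of bi-Lipschitz arcs, so $\sup_\zeta\int_\gamma d_0(\cdot,\zeta)^{-\beta}ds<\infty$ for $\beta<1$. Hence $u$ is defined and finite almost everywhere on $\gamma$. It agrees there with the Sobolev trace used in \cite{CL}, since both are limits of averages over balls.

We also need the familiar fact that \emph{$e^{u\circ\gamma}$ is locally integrable outside a finite set of parameters}. Indeed, all but finitely many points are the centre of a ball $B$ with $\K_g^+(B)=2\pi\beta<2\pi$. Near such a point, $u$ is bounded above if $\beta=0$. If $\beta>0$, Jensen's inequality, used as in \cite{BM}, bounds $e^u$ there by a multiple of $\int_Bd_0(\cdot,\zeta)^{-\beta}d\K_g^+(\zeta)$.

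\subsection{Uniform estimates}
Let $g\in\M_\Lambda$. For $0<s\le1$, Fubini's theorem gives
\begin{equation}\label{logW}
\log W_g(x,s)=\frac1{2\pi}\int\log\frac1{\max\{d_0(x,\zeta),s\}}\,d\K_g(\zeta).
\end{equation}
Set $\psi_s(z)=\frac1{2\pi}\int\log^+\big(s/d_0(z,\zeta)\big)\,d|\K_g|(\zeta)$.

\begin{lem}\label{basic}
Let $0<s\le r\le1$ and $N\ge1$. Then
\begin{gather}
s^{\Lambda/2\pi}\le W_g(x,s)\le s^{-\Lambda/2\pi},\label{crude}\\
|u(z)-\bar u-\log W_g(z,s)|\le\psi_s(z)+C,\label{pointwise}\\
C_N^{-1}\le\frac{W_g(y,t)}{W_g(x,s)}\le C_N\quad\text{if }d_0(x,y)\le Ns\text{ and }\frac sN\le t\le Ns,\label{harnack}\\
rW_g(x,r)\le C\Phi_g(x,r),\qquad\Phi_g(x,Nr)\le C_N\Phi_g(x,r),\label{doubling}\\
\frac sr\,\omega_g(r)\le\Omega_g(s)\le\omega_g(r)+s\,r^{-1-\Lambda/2\pi}.\label{sandwich}
\end{gather}
If $|\K_g|(B_r(y))\le\pi$, then
\begin{equation}\label{good}
\Phi_g(y,s)\le2\sqrt{rs}\;W_g(y,r).
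\end{equation}
\end{lem}

\begin{proof}
The definition of $W_g$ gives \eqref{crude}. Combining \eqref{split}, \eqref{rep} and \eqref{logW} gives \eqref{pointwise}. The kernel in \eqref{logW} is $1/s$-Lipschitz in $x$ and $1$-Lipschitz in $\log s$, which gives \eqref{harnack}, and hence \eqref{doubling}. For \eqref{sandwich}, split the integral defining $\Omega_g(s)$ at $r$ and use \eqref{crude}. Finally, if $|\K_g|(B_r(y))\le\pi$, then $W_g(y,t)\le(r/t)^{1/2}W_g(y,r)$ for $t\le r$, and we integrate.
\end{proof}

Note also that $\Omega_g$ is nondecreasing and that $\Omega_g(N\delta)\le N\Omega_g(\delta)$ for $N\ge1$.

\section{Distance function}

\subsection{First passage along a curve}

\begin{lem}\label{passage}
Let $f:[0,L]\to\mathbb R$ be continuous, with $f(0)=0$ and $f(L)=\ell>0$. Let $\lambda\ge0$ be measurable and locally integrable outside a finite set, and suppose $|f(b)-f(a)|\le\int_a^b\lambda\,dt$ for all $a<b$. For $0<s<\ell$, let $\tau(s)$ be the least $t$ with $f(t)=s$. Then the image $\nu$ of Lebesgue measure on $(0,\ell)$ under $\tau$ satisfies $\nu\le\lambda\,dt$.
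\end{lem}

\begin{proof}
Let $F(t)=\min\{\ell,\max_{[0,t]}f\}$. Then $\tau(s)\le t$ if and only if $s\le F(t)$, so $\nu([0,t])=F(t)$. As $F$ is continuous, $\nu$ has no atoms. Also
$$
F(b)-F(a)\le\max_{[a,b]}f-f(a)\le\int_a^b\lambda\,dt .
$$
Outside the finite set, $\nu$ and $\lambda\,dt$ are Radon measures, so this inequality passes from intervals to Borel sets.
\end{proof}

\subsection{A two-sided estimate for arbitrary total curvature}
Fix $r_0\in(0,\frac14)$ such that, for every $x$, the exponential map of $g_0$ is $2$-bi-Lipschitz from the disk of radius $4r_0$ onto $B_{4r_0}(x)$.

\begin{thm}\label{twosided}
Let $g=e^{2u}g_0\in\M_\Lambda$ and $r=d_0(x,y)>0$. Then
\begin{equation}\label{lower}
d_g(x,y)\ge c\,e^{\bar u}\,\Phi_g(x,r).
\end{equation}
If $r\le r_0$, then also
\begin{equation}\label{upper}
d_g(x,y)\le Ce^{\bar u}\big(\Phi_g(x,r)+\Phi_g(y,r)\big).
\end{equation}
\end{thm}

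\begin{proof}
We may assume $\bar u=0$.

\textbf{Step 1. The lower bound.} Let $\gamma$ join $x$ to $y$. Apply Lemma \ref{passage} with $f=d_0(x,\gamma(\cdot))$ and $\lambda=1$. The points $z(s)=\gamma(\tau(s))$ satisfy $d_0(x,z(s))=s$, and
$$
\ell_g(\gamma)\ge\int_0^re^{u(z(s))}\,ds .
$$
Let $a=2^{-j}r$ with $j\ge1$. For almost every $s\in(a,2a)$, \eqref{pointwise} and \eqref{harnack} give
$$
u(z(s))\ge\log W_g(x,a)-\psi_a(z(s))-C .
$$
Since $d_0(z(s),\zeta)\ge|s-d_0(x,\zeta)|$, we have
$$
\frac1a\int_a^{2a}\psi_a(z(s))\,ds\le\frac\Lambda{2\pi a}\int_{-a}^a\log\frac a{|t|}\,dt=\frac\Lambda\pi .
$$
By Jensen's inequality and \eqref{harnack},
$$
\int_a^{2a}e^{u(z(s))}ds\ge c\,aW_g(x,a)\ge c\int_a^{2a}W_g(x,s)\,ds .
$$
Summing over $j$ proves \eqref{lower}.

\textbf{Step 2. The upper bound.} Work in normal coordinates centred at $x$, so that $|y|=r$. Let $Q$ be the disk of radius $r/4$ about $y/2$. For $p\in Q$ and $a\in\{x,y\}$, put $z_t=a+t(p-a)$, $0<t\le1$. Then $r/4\le|p-a|\le3r/4$ and $|z_t|\le r$.

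For $\zeta\in B_{2r}(x)$, let $\theta_a(p,\zeta)$ be the Euclidean angle at $a$ between $p$ and $\zeta$, taken to be $\pi/2$ if $\zeta=a$. Then
$$
d_0(z_t,\zeta)\ge\tfrac12|z_t-\zeta|\ge\tfrac18\,tr\,|\sin\theta_a(p,\zeta)| .
$$
Only points of $B_{2r}(x)$ contribute to $\psi_{tr}(z_t)$. Therefore, for all $t$,
$$
\psi_{tr}(z_t)\le N_a(p):=\frac1{2\pi}\int_{B_{2r}(x)}\log\frac8{|\sin\theta_a(p,\zeta)|}\,d|\K_g|(\zeta).
$$
The disk $Q$ lies in the disk of radius $r$ about $a$ and has $1/16$ of its area. As $\log|\sin\theta|$ is integrable, the mean of $N_a$ over $Q$ is at most $C$. So we can choose $p$ with $N_x(p)+N_y(p)\le C$.

For this $p$, \eqref{pointwise} and \eqref{harnack} give $e^{u(z_t)}\le CW_g(a,tr)$. The segment from $a$ to $p$ thus has $g$-length at most $C\Phi_g(a,r)$. Joining the two segments proves \eqref{upper}.
\end{proof}

Let $\eta_g(r)=\sup\{d_g(x,y):d_0(x,y)\le r\}$. Subdividing geodesics of $g_0$ shows that $\eta_g(Nr)\le N\eta_g(r)$ for integers $N\ge1$.

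\begin{cor}\label{modulus}
For $g\in\M_\Lambda$ and $0<r\le1$,
\begin{equation}\label{eta}
c\,e^{\bar u}\omega_g(r)\le\eta_g(r)\le Ce^{\bar u}\omega_g(r).
\end{equation}
In particular, $\diam(\Sigma,g)\ge c\,e^{\bar u}$. If $d_g$ is finite everywhere, then it is continuous, and $\omega_g(r)$ and $\Omega_g(r)$ tend to $0$ with $r$.
\end{cor}

\begin{proof}
Every $x$ has a point at $d_0$-distance $r/2$, so the first inequality follows from \eqref{lower} and \eqref{doubling}. The second follows from \eqref{upper} and subdivision. The diameter is $\eta_g(1)$, and $\omega_g(1)\ge c$ by \eqref{crude}.

Suppose $d_g$ is finite, and fix $x$. By \eqref{lower}, $\Phi_g(x,r)$ is finite for small $r$, so it tends to $0$ with $r$. If $r=d_0(x,y)>0$ is small, then $B_r(y)\subset B_{2r}(x)\setminus\{x\}$ has $|\K_g|$-measure at most $\pi$. By \eqref{good}, \eqref{harnack} and \eqref{doubling},
$$
\Phi_g(y,r)\le2rW_g(y,r)\le C\Phi_g(x,r).
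$$
Now \eqref{upper} shows that $d_g(x,y)\to0$ as $y\to x$. Hence $d_g$ is continuous, and $\eta_g(r)\to0$ by compactness. Apply \eqref{eta} and \eqref{sandwich}.
\end{proof}

\subsection{Comparison of two metrics}

\begin{pro}\label{compare}
Let $g=e^{2u}g_0$, $g'=e^{2v}g_0\in\M$, with $d_g$ finite, and let $\gamma$ join $x$ to $y\ne x$. There is a finite Borel measure $m\ge0$ on $\Sigma$ such that $u$ and $v$ are defined $m$-almost everywhere and
\begin{equation}\label{frostman}
m(A)\le\sup_{A\times A}d_g\quad\text{for every nonempty Borel set }A .
\end{equation}
Moreover, if $E$ is a Borel set and $u-v$ is $m$-integrable outside $E$, then
\begin{equation}\label{key}
d_g(x,y)-\ell_{g'}(\gamma)\le m(E)+\int_{\Sigma\setminus E}(u-v)\,dm .
\end{equation}
\end{pro}

\begin{proof}
Apply Lemma \ref{passage} with $f=d_g(x,\gamma(\cdot))$, which is continuous by Corollary \ref{modulus}, and with $\lambda=e^{u\circ\gamma}$. Let $m=\gamma_*\nu$, so that $m(\Sigma)=d_g(x,y)$. Since $\nu$ is absolutely continuous, $u$ and $v$ are defined $m$-almost everywhere.

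If $\gamma(\tau(s))$ and $\gamma(\tau(s'))$ lie in $A$, then $|s-s'|\le\sup_{A\times A}d_g$ by the triangle inequality. This gives \eqref{frostman}. Finally, $\nu\le e^{u\circ\gamma}dt$ implies
$$
\ell_{g'}(\gamma)\ge\int e^{v-u}\,dm\ge\int_{\Sigma\setminus E}(1+v-u)\,dm,
$$
which is \eqref{key}.
\end{proof}

\section{Convergence of distance functions in a fixed conformal class}

\subsection{The stability estimate}

\begin{proof}[Proof of Theorem \ref{stab}]
We begin with (1). If $\delta=0$, then $u=v$. So assume $\delta>0$ and $\Omega_g(\delta)<\infty$. By \eqref{eta},
$$
d_g\le C\omega_g(1)\le C\,\Omega_g(\delta)/\min\{1,\delta\}.
$$
Hence $d_g$ is finite, and we may assume $\delta\le r_0/4$.

Fix a curve $\gamma$ from $x$ to $y\neq x$, and let $m$ be the measure of Proposition \ref{compare}. By \eqref{frostman}, \eqref{eta} and \eqref{sandwich}, every ball of radius $2s$ satisfies
\begin{equation}\label{ball}
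m(B_{2s}(\zeta))\le4\eta_g(s)\le C\,\frac s\delta\,\Omega_g(\delta),\qquad\delta\le s\le1 .
\end{equation}
Put $\sigma=\K_g-\K_{g'}$. Then $u-v=\int G(\cdot,\zeta)\,d\sigma(\zeta)$ holds $m$-almost everywhere.

\textbf{Step 1. The exceptional set.} Let $E$ be the open set $\{z:|\K_g|(B_\delta(z))>\pi\}$. A maximal family of disjoint balls of radius $\delta$ centred in $E$ has at most $\Lambda/\pi$ members, and the doubled balls cover $E$. By \eqref{ball},
\begin{equation}\label{s1}
m(E)\le C\Omega_g(\delta).
\end{equation}
Let $m'$ be the restriction of $m$ to $\Sigma\setminus E$.

\textbf{Step 2. Scales below $\delta$.} If $z\notin E$ and $s\le\delta$, then \eqref{doubling} and \eqref{good} give
$$
\Phi_g(z,2s)\le C\sqrt{s\delta}\,W_g(z,\delta)\le C\sqrt{s/\delta}\;\Omega_g(\delta).
$$
By \eqref{upper} and \eqref{frostman}, applied to $B_s(\zeta)\setminus E$, we get $m'(B_s(\zeta))\le C\sqrt{s/\delta}\;\Omega_g(\delta)$ for every $\zeta$. Then \eqref{layer} and $|\sigma|(\Sigma)\le2\Lambda$ yield
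\begin{equation}\label{s2}
\iint\log^+\frac\delta{d_0(z,\zeta)}\,dm'(z)\,d|\sigma|(\zeta)\le C\Omega_g(\delta).
\end{equation}
In particular, $G$ is integrable with respect to $m'\otimes|\sigma|$.

\textbf{Step 3. Scales above $\delta$.} We claim that
\begin{equation}\label{s3}
\delta\,I_\delta(m)\le C\Omega_g(\delta).
\end{equation}
Fix $\zeta$. For $j\ge0$ with $s_j=2^j\delta\le1$, let $A_j=\{z:s_j\le d_0(z,\zeta)<2s_j\}$. Then
$$
\delta\int\frac{dm(z)}{\max\{d_0(z,\zeta),\delta\}}\le m(B_\delta(\zeta))+\sum_j\frac\delta{s_j}\,m(A_j).
$$
By \eqref{ball}, each single term on the right is at most $C\Omega_g(\delta)$.

Call $j$ \emph{bad} if $4s_j>r_0$, or if the annulus $\{s_j/2\le d_0(\cdot,\zeta)<4s_j\}$ has $|\K_g|$-measure greater than $\pi$. Each point lies in at most three of these annuli. So there are at most $C$ bad indices, and their total contribution is at most $C\Omega_g(\delta)$.

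Suppose $j$ is not bad and $z\in A_j$. Then $|\K_g|(B_{s_j/2}(z))\le\pi$, so \eqref{doubling}, \eqref{good} and \eqref{harnack} give
$$
\Phi_g(z,4s_j)\le C\Phi_g(z,s_j/2)\le Cs_jW_g(\zeta,s_j).
$$
By \eqref{upper} and \eqref{frostman}, $m(A_j)\le Cs_jW_g(\zeta,s_j)$. Hence
$$
\frac\delta{s_j}\,m(A_j)\le C\int_{s_j}^{2s_j}\frac\delta s\,W_g(\zeta,s)\,ds .
$$
These intervals are essentially disjoint and lie in $[\delta,1]$, so the sum over such $j$ is at most $C\Omega_g(\delta)$. This proves \eqref{s3}.

\textbf{Step 4. Conclusion.} Let $P(\zeta)=\int G_\delta(z,\zeta)\,dm'(z)$. By Lemma \ref{potential} and \eqref{s3},
$$
\Big|\int P\,d\sigma\Big|\le C\,I_\delta(m)\,\|\sigma\|_{-1}\le C\Omega_g(\delta).
$$
With \eqref{split}, \eqref{s2} and Fubini's theorem, this gives $|\int(u-v)\,dm'|\le C\Omega_g(\delta)$. By \eqref{key} and \eqref{s1}, $d_g(x,y)\le\ell_{g'}(\gamma)+C\Omega_g(\delta)$. Taking the infimum over $\gamma$ proves (1).

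For (2), let $\hat g=e^{-2\bar u}g$ and $\hat g'=e^{-2\bar v}g'$, with diameters $D$ and $D'$. Applying (1) in both directions gives
$$
\epsilon:=\|d_{\hat g}-d_{\hat g'}\|_\infty\le C\big(\Omega_g(\delta)+\Omega_{g'}(\delta)\big).
$$
Also $|D-D'|\le\epsilon$, and $D\ge c$ by Corollary \ref{modulus}. Therefore
$$
\|d_g-d_{g'}\|_\infty=\|d_{\hat g}/D-d_{\hat g'}/D'\|_\infty\le2\epsilon/D\le C\epsilon.\qedhere
$$
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda=\sup_k|\K_{g_k}|(\Sigma)$. Let $\hat g=e^{2\hat u}g_0\in\M_\Lambda$ be the metric with curvature measure $\mu$ and $\hat u$ of mean zero. Put $\hat u_k=u_k-\bar u_k$ and $\hat g_k=e^{2\hat u_k}g_0$. By the Arzel\`a--Ascoli theorem, $\delta_k\to0$.

For $q<2$, the map $\zeta\mapsto G(\cdot,\zeta)$ is continuous into $W^{1,q}$, because $G$ is smooth off the diagonal and $|\nabla G|\le C/d_0$. It is therefore a uniform limit of finite sums $\sum_i\varphi_i(\zeta)G(\cdot,\zeta_i)$ with $\varphi_i$ continuous. It follows from \eqref{rep} that $\hat u_k\to\hat u$ strongly in $W^{1,q}$.

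\textbf{(1) implies (3) and \eqref{rate}.} By (1) and \eqref{sandwich},
$$
\lim_{\delta\to0}\limsup_{k\to\infty}\Omega_{g_k}(\delta)=0 .
$$
By \eqref{logW}, $W_{g_k}\to W_{\hat g}$ pointwise, so Fatou's lemma gives $\Omega_{\hat g}(\delta)\le\liminf_k\Omega_{g_k}(\delta)$. By monotonicity in $\delta$, both $\Omega_{g_k}(\delta_k)$ and $\Omega_{\hat g}(\delta_k)$ tend to $0$.

Theorem \ref{stab}(1), applied in both directions, shows that $d_{\hat g_k}\to d_{\hat g}$ uniformly. Hence $e^{-\bar u_k}=\diam(\Sigma,\hat g_k)$ converges to $D=\diam(\Sigma,\hat g)$, which is finite and positive. So (3) holds with $g=D^{-2}\hat g$, and \eqref{rate} is Theorem \ref{stab}(2).

\textbf{(2) implies (1).} Each $d_{g_k}$ is continuous by Corollary \ref{modulus}. A uniformly convergent sequence of continuous functions on a compact space is equicontinuous, so $\eta(r)=\sup_k\eta_{g_k}(r)\to0$ as $r\to0$. By \eqref{eta} and \eqref{crude},
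$$
1\le Ce^{\bar u_k}\omega_{g_k}(1)\le C\eta(r)+Ce^{\bar u_k}r^{-\Lambda/2\pi}.
$$
Fixing $r$ with $C\eta(r)\le\frac12$ shows that $\inf_k\bar u_k>-\infty$. Now \eqref{eta} gives (1).

That (3) implies (2) is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
The hypothesis gives $W_{g_k}(x,s)\le Cs^{-\beta}$ for $s\le1$ and large $k$, where $C$ now depends on $t_0$ as well. The same bound holds for the pointwise limit. Hence (1) holds, and $\Omega_{g_k}(\delta)+\Omega_g(\delta)\le C\delta^{1-\beta}$ with $C$ depending also on $\beta$. Apply \eqref{rate}.

In the setting of Theorem \ref{CLthm}, cover $\Sigma$ by finitely many balls $B_{r_i}(x_i)$ with $\mu^1(\overline{B_{2r_i}(x_i)})<2\pi\beta$. For large $k$ the same inequalities hold for $\mu^1_k$. Since $\K_{g_k}\le\mu_k^1$, we can take $t_0=\min_ir_i$.
\end{proof}

\subsection{Metrics without a bound on the total curvature}

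\begin{proof}[Proof of Theorem \ref{nomass}]
Here the constants depend only on $g_0$ and $\alpha$. Fix a curve $\gamma$ from $x$ to $y\ne x$, and let $m$ be as in Proposition \ref{compare}. By \eqref{frostman}, $m(B_s(\zeta))\le2As^\alpha$ for all $s>0$. For $0<r\le1$ it follows that
$$
\int_0^rm(B_s(\zeta))\,\frac{ds}s\le CAr^\alpha,\qquad I_r(m)=\sup_\zeta\int_r^\infty m(B_s(\zeta))\,\frac{ds}{s^2}\le CAr^{\alpha-1}.
$$
In particular, $\int|G(z,\zeta)|\,dm(z)\le CA$. Let $P(\zeta)=\int G(z,\zeta)\,dm(z)$. Given $\zeta\ne\zeta'$, split $G$ by \eqref{split} at the scale $r=d_0(\zeta,\zeta')$. Lemma \ref{potential} then gives $|P(\zeta)-P(\zeta')|\le CAr^\alpha$. By \eqref{key} with $E=\emptyset$ and Fubini's theorem,
$$
d_g(x,y)-\ell_{g'}(\gamma)\le\int P\,d(\K_g-\K_{g'})\le CA\,\|\K_g-\K_{g'}\|_{-\alpha}.\qedhere
$$
\end{proof}

\subsection{Smoothing by the heat flow}

\begin{proof}[Proof of Theorem \ref{flows}(1)]
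Write $H_t=e^{t\Delta_{g_0}}$. For $t\le1$ its kernel is at most $Ct^{-1}\exp(-d_0^2/Ct)$ \cite{LY2}. Hence
\begin{equation}\label{heat}
\|H_t\varphi-\varphi\|_\infty\le C\sqrt t\,\operatorname{Lip}\varphi,\qquad\|H_t\varphi\|_\infty\le Ct^{-1}\|\varphi\|_{L^1}.
\end{equation}
We have $\K_{g_t}=K_0\,dV_0+H_t(\K_g-K_0\,dV_0)$. Thus $|\K_{g_t}|(\Sigma)\le C$ and $\|\K_{g_t}-\K_g\|_{-1}\le C\sqrt t$.

Fix $x$ and $s\le1$. Put $L_s=-\log\max\{d_0(x,\cdot),s\}$ and $r=\max\{s,\sqrt t\}$. The function $L_r$ is $t^{-1/2}$-Lipschitz. Also $0\le L_s-L_r\le\log^+(\sqrt t/d_0(x,\cdot))$, and the last function has $L^1$-norm at most $Ct$. By \eqref{heat}, $|H_tL_s-L_r|\le C$. Since $\|L_s\|_{L^1}\le C$, formula \eqref{logW} gives
$$
W_{g_t}(x,s)\le CW_g(x,\max\{s,\sqrt t\}).
$$
With \eqref{doubling}, this yields $\Omega_{g_t}(\sqrt t)\le C\Omega_g(\sqrt t)$. As $u_t$ has mean zero, the estimate follows from Theorem \ref{stab}(1). Its right-hand side tends to $0$ by Corollary \ref{modulus}.
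\end{proof}

\subsection{A cusp that no Ricci flow attains}
The cusp will be a string of dumbbells, like the one in \cite{Ch}, whose necks are short but have enormous conformal modulus. We use the following theorem of Li and Yau \cite{LY1}. There is an absolute constant $C_0$ such that a closed Riemannian surface with Gauss curvature at least $-\kappa\le0$ and diameter at most $D$ has first nonzero eigenvalue
\begin{equation}\label{liyau}
\lambda_1\ge D^{-2}\exp\big(-C_0(1+D\sqrt\kappa)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{flows}(2)]
\textbf{Step 1. The metric.} Let $(\Sigma,g_0)$ be the square flat torus of diameter $1$. Take a flat coordinate $z$ near a point, and put $s=\log(1/|z|)$. Let $L_j=\exp(9^j)$, $s_1=2$ and $s_{j+1}=s_j+L_j$. On $[s_j,s_{j+1}]$ define
$$
\phi(s)=\max\big\{-j\log4-2^{-j}(s-s_j),\ -(j+1)\log4-2^{-j}(s_{j+1}-s)\big\}.
$$
Then $\phi(s_j)=-j\log4$, and $\phi$ is continuous on $[s_1,\infty)$. Its derivative has finite total variation and tends to $0$.

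Set $u=\phi(s)+s$ for $s\ge s_1$, and extend $u$ continuously by a constant. On the disk, $g=e^{2u}g_0$ equals $e^{2\phi}(ds^2+d\theta^2)$, and $\K_g(B_r(0))=2\pi\big(1+\phi'(\log\frac1r)\big)$ for almost every $r<e^{-2}$. So $g\in\M$, and the only atom of $\K_g$ is a mass $2\pi$ at $0$. Since $\int_{s_j}^{s_{j+1}}e^\phi ds\le2^{1-j}$, the distance $d_g$ is finite. Also
\begin{equation}\label{bulb}
\Area(\{s_j\le s\le s_j+1\},g)\ge c\,16^{-j}.
\end{equation}

\textbf{Step 2. Areas along a flow.} Suppose $g(t)$ solves $\partial_tg=-2Kg$ and converges to $g$ in both senses. From now on, constants may depend on this flow but not on $j$. Write $g(t)=e^{2w(t)}h$ with $h$ a smooth metric of diameter $1$; we do not assume that $h$ is conformal to $g_0$. For small $t$, the diameters of $g(t)$ are bounded, and $|\K_{g(t)}|(\Sigma)\le\Lambda$ for some $\Lambda$ by the uniform boundedness principle.

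Take $\tau_k\to0$. The diameters of $g(\tau_k)$ have a positive limit. After normalizing them, we can apply Theorem \ref{main} with background $h$. It shows that $w(\tau_k)$ converges in $L^1$ to a function $w$ with $\K_{e^{2w}h}=\K_g$. By Lemma \ref{green}, $G^h-G$ is bounded, so $w-u$ is bounded by \eqref{rep}. Fatou's lemma now gives
$$
\liminf_k\Area(U,g(\tau_k))\ge c\Area(U,g)
$$
for every Borel set $U$, with $c$ independent of $U$. Since $\frac d{dt}\Area(U,g(t))=-2\K_{g(t)}(U)\ge-2\Lambda$, we obtain for small $t$
\begin{equation}\label{area}
\Area(U,g(t))\ge c\Area(U,g)-2\Lambda t .
\end{equation}

\textbf{Step 3. The contradiction.} Let $t_j=64^{-j}$. Let $\xi_j$ equal $1$ on $\{s\ge s_{j+1}\}$, vanish outside $\{s>s_j\}$, and be affine in $s$ in between. Its Dirichlet energy for $g_0$ is $2\pi/L_j$. The metrics $h$ and $g_0$ are bi-Lipschitz, and the energy is conformally invariant, so the energy of $\xi_j$ for $g(t_j)$ is at most $C/L_j$.

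By \eqref{bulb} and \eqref{area}, for large $j$ both $\{\xi_j=0\}$ and $\{\xi_j=1\}$ have $g(t_j)$-area at least $c\,16^{-j}$. Hence $\int(\xi_j-a)^2dV_{g(t_j)}\ge c\,16^{-j}$ for every constant $a$, and
$$
\lambda_1(g(t_j))\le C\,16^j\exp(-9^j).
$$
On the other hand, the maximum principle for $\partial_tK=\Delta K+2K^2$ gives $K_{g(t)}\ge-1/(2t)$. By \eqref{liyau}, $\lambda_1(g(t_j))\ge c\exp(-C8^j)$. The two bounds are incompatible for large $j$.
\end{proof}

\section{Convergence of distance functions in varying conformal classes}

\begin{proof}[Proof of Theorem \ref{varying}]
The total mass of $\K_{g_k}$ equals $\int K_0\,dV_0$ by the Gauss--Bonnet theorem. So there is $\tilde g_k=e^{2\tilde u_k}g_0\in\M$ with $\K_{\tilde g_k}=\K_{g_k}$ such that the $g_0$-mean of $\tilde u_k$ is the $h_k$-mean of $u_k$. Subtract the representations \eqref{rep} for $h_k$ and for $g_0$. The total variations $|\K_{g_k}|(\Sigma)$ are bounded, and the densities of $K_{h_k}dV_{h_k}$ converge uniformly. Lemma \ref{green} therefore gives $\sup|u_k-\tilde u_k|\to0$, the supremum being over the common domain of definition.

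It follows that $d_{g_k}/d_{\tilde g_k}\to1$ uniformly off the diagonal. After adding constants tending to $0$ to $\tilde u_k$, we may assume that $\tilde g_k$ has diameter $1$. Then $\|d_{g_k}-d_{\tilde g_k}\|_\infty\to0$, $\|u_k-\tilde u_k\|_{L^1}\to0$ and $\omega_{g_k}=\omega_{\tilde g_k}$. Apply Theorem \ref{main} to $\tilde g_k$.
\end{proof}

\section{Appendix}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\subsection{The curvature threshold is not necessary}
Fix $x_0\in\Sigma$ and $M>0$. For large $k$ let $u_k=M\chi(k\,d_0(x_0,\cdot))$. Then $\K_{g_k}\rightharpoonup K_0\,dV_0$ and $d_0\le d_{g_k}\le e^Md_0$. By \eqref{eta}, condition (1) of Theorem \ref{main} holds, and it is unaffected by normalizing the diameter. However, $\K_{g_k}^+$ concentrates at $x_0$ with a mass proportional to $M$, which can be arbitrarily large. Theorem \ref{flows}(1) supplies convergent sequences whose limits have cusps. Theorem \ref{CLthm} applies to neither family.

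\subsection{Sharpness of the rate}

\begin{pro}\label{sharp}
\begin{enumerate}
\item Let $g=e^{2u}g_0\in\M_\Lambda$ have $\bar u=0$ and finite distances. For $0<\delta\le1$,
$$
\omega_g(\delta)\le\Omega_g(\delta)\le C\omega_g(\delta)\log(2/\delta).
$$
For all small $\delta$ there is $g'=e^{2v}g_0\in\M_{\Lambda+1}$ with $\bar v=0$, $\|\K_g-\K_{g'}\|_{-1}\le\delta$ and $\sup(d_g-d_{g'})\ge c\,\omega_g(\delta)$.
\item If $g=g_0$ is the square flat torus, then $\Omega_g(\delta)=\delta\log(e/\delta)$, and $g'$ can be chosen with $\sup(d_g-d_{g'})\ge c\,\Omega_g(\delta)$.
\item For every $\beta\in(0,1)$, the exponent $1-\beta$ in Corollary \ref{holder} cannot be increased.
\end{enumerate}
\end{pro}

\begin{proof}
(1) The first inequality is contained in \eqref{sandwich}. By \eqref{eta} and the subadditivity of $\eta_g$, we have $\omega_g(s)\le C(s/\delta)\omega_g(\delta)$ for $\delta\le s\le1$. Summing over dyadic scales gives the second.

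Choose $x$ with $\Phi_g(x,\delta)\ge\omega_g(\delta)/2$, and $y$ with $d_0(x,y)=\delta$. Let $w=-\epsilon\chi(d_0(x,\cdot)/\delta)$ and $v=u+w-\bar w$. Then
$$
\|\Delta w\|_{L^1}\le C\epsilon,\qquad\|\Delta w\,dV_0\|_{-1}\le\|\nabla w\|_{L^1}\le C\epsilon\delta,\qquad|\bar w|\le C\delta^2 .
$$
Fix $\epsilon\in(0,1)$ with $C\epsilon\le1$. Every curve from $x$ to $y$ begins with an arc in $\overline{B_\delta(x)}$ that reaches the boundary. By \eqref{lower}, this arc has $g$-length at least $c\,\omega_g(\delta)$. Therefore
$$
d_{g'}(x,y)\le e^{C\delta^2}\big(d_g(x,y)-c(1-e^{-\epsilon})\omega_g(\delta)\big).
$$
Since $d_g(x,y)\le C\omega_g(\delta)$, the claim follows for small $\delta$.

(2) Here $W_g=1$, which gives the value of $\Omega_g$. In a flat coordinate $z=x_1+ix_2$, let
$$
v=-\epsilon\,\chi(4|z|)\,\frac{\delta x_1}{|z|^2+\delta^2}.
$$
Then $\bar v=0$ and $|v|\le\epsilon/2$. Direct computation gives $|\Delta v|\le C\epsilon\big(\delta^3(|z|+\delta)^{-5}+\delta\big)$. Hence $\|\Delta v\|_{L^1}\le C\epsilon$ and $\|\Delta v\,dV_0\|_{-1}\le\int|z||\Delta v|\le C\epsilon\delta$. Fix $\epsilon\in(0,1)$ with $C\epsilon\le1$. Using the real segment $[0,\frac14]$,
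$$
d_g(0,\tfrac14)-d_{g'}(0,\tfrac14)\ge\int_0^{1/4}(1-e^v)\,dx_1\ge\frac\epsilon2\int_0^{1/4}\frac{\delta x_1\,dx_1}{x_1^2+\delta^2}\ge c\,\delta\log\frac1\delta .
$$

(3) On the same torus, let $g$ have diameter $1$ and
$$
\K_g=2\pi\beta\big(\delta_0-dV_0/\Area(\Sigma,g_0)\big).
$$
Then $e^{u(z)}=(a+o(1))|z|^{-\beta}$ as $z\to0$, for some $a>0$. Let $g_k$ be the translate of $g$ by $b=1/k$. The hypothesis of Corollary \ref{holder} holds, and $\|\K_{g_k}-\K_g\|_{-1}\le2\pi\beta b$. Any curve from $0$ to $-b$ crosses all circles about $0$ of radius less than $b$, so
$$
d_g(0,-b)\ge(a+o(1))\frac{b^{1-\beta}}{1-\beta}.
$$
Using a straight segment,
$$
d_{g_k}(0,-b)=d_g(-b,-2b)\le(a+o(1))(2^{1-\beta}-1)\frac{b^{1-\beta}}{1-\beta}.
$$
As $2^{1-\beta}-1<1$, the difference is at least a positive multiple of $b^{1-\beta}$ for large $k$.
\end{proof}

\end{document}
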